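\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sumh}{\sideset{}{^h}\sum}

\begin{document}

\title{A short proof of the shifted fourth moment formula at prime power level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Balkanova's asymptotic formula for the shifted fourth
moment of automorphic $L$-functions of weight $k$ and level $q=p^{\nu}$, with
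$p$ fixed and $\nu\to\infty$. The main terms come from a single residue
computation, and no additive divisor problem occurs. The error term is
$O(q^{-1/4+\varepsilon})$ for every even $k\geq 2$. For $k=2$ this improves the
earlier bound $O(q^{-25/228+\varepsilon})$.
\end{abstract}

\section{Introduction}

Write $H_k^*(q)$ for the set of primitive cusp forms of even weight $k$ on
$\Gamma_0(q)$. Much of what is known about the size and the non-vanishing of
their $L$-functions as $q\to\infty$ comes from moments. Duke \cite{D} studied
the first two moments for prime $q$, and Rouymi \cite{R} evaluated the first
three for powers of a fixed prime.

The fourth moment is harder. For prime $q$ it was treated by Duke, Friedlander
and Iwaniec \cite{DFI} and by Kowalski, Michel and VanderKam \cite{KMV}, whose
error term was later reduced by Balkanova and Frolenkov \cite{BF}. For
$q=p^\nu$, Balkanova considered the harmonic average
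\[
M_4(\mathbf t,\mathbf r)=\sumh_{f\in H_k^*(q)}
|L(1/2+t_1+ir_1,f)|^2\,|L(1/2+t_2+ir_2,f)|^2,
\]
where $t_j,r_j$ are real and $|t_j|<1/\log q$.

\begin{theorem}[\cite{B}]\label{old}
Let $\theta=7/64$, let $k\geq2$ be even and let $q=p^\nu$ with $\nu\geq3$. With
explicit main terms $M^D+M^{OD}$ and $M^{OOD}$, and with polynomial dependence
on $r_1,r_2$ in the error,
\[
M_4(\mathbf t,\mathbf r)=M^D+M^{OD}+M^{OOD}
+O_{\varepsilon,p,k}\Bigl(q^{\varepsilon}
\bigl(q^{-\frac{k-1-2\theta}{8-8\theta}}+q^{-1/4}\bigr)\Bigr).
\]
\end{theorem}

The proof in \cite{B}, like that in \cite{KMV}, passes through the quadratic
divisor problem and evaluates the diagonal, off-diagonal and off-off-diagonal
terms by different methods. The proof given here differs in three ways.
\begin{itemize}
\item It uses no divisor problem and no estimates for Bessel transforms.
\item One residue is computed, and the other main terms follow by symmetry.
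\item For $k\geq4$ the error is estimated by Weil's bound alone. A large sieve
inequality is needed only for $k=2$, and only at level one.
\end{itemize}

To state the result, put
\[
\hat q=\frac{\sqrt q}{2\pi},\qquad \zeta_q(s)=(1-p^{-s})\zeta(s),\qquad
\gamma(z)=\hat q^{\,z}\,\Gamma(k/2+z),
\]
and for $\alpha\in\C^4$ define
\begin{equation}\label{Z}
Z(\alpha)=\frac{\phi(q)}{q}\,
\frac{\prod_{i<j}\zeta_q(1+\alpha_i+\alpha_j)}
{\zeta_q(2+\alpha_1+\alpha_2+\alpha_3+\alpha_4)}\prod_{j=1}^4\gamma(\alpha_j).
\end{equation}
We call $\epsilon\in\{\pm1\}^4$ \emph{even} or \emph{odd} according as
$\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ is $1$ or $-1$. We write
$\epsilon\alpha$ for the vector $(\epsilon_j\alpha_j)$ and
$\epsilon\cdot\alpha$ for the sum of its entries.

\begin{mainthm}\label{main}
Let $k\geq2$ be even, let $p$ be prime and let $q=p^\nu$ with $\nu\geq3$. For
real $t_j,r_j$ with $|t_j|<1/\log q$ put
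\[
\xi=(t_1+ir_1,\ t_1-ir_1,\ t_2+ir_2,\ t_2-ir_2).
\]
There is $A=A(k)$ such that for every $\varepsilon>0$
\[
M_4(\mathbf t,\mathbf r)=\frac{1}{\prod_j\gamma(\xi_j)}
\sum_{\epsilon\ \mathrm{even}}Z(\epsilon\xi)
+O_{\varepsilon,p,k}\bigl((1+|r_1|+|r_2|)^Aq^{-1/4+\varepsilon}\bigr).
\]
At poles of the individual terms the sum is defined by continuity.
\end{mainthm}

\begin{remark}
These are the eight terms predicted by the recipe of \cite{CFKRS}. The four with
$\epsilon_1=\epsilon_2$ are, term by term, the expression for $M^D+M^{OD}$ in
\cite{B}. The four with $\epsilon_1=-\epsilon_2$ are the expression for
$M^{OOD}$. Thus Theorem \ref{main} contains Theorem \ref{old}, and it is
stronger when $k=2$.
\end{remark}

\begin{cor}\label{central}
For $k$ and $q$ as above,
\[
\sumh_{f\in H_k^*(q)}L(1/2,f)^4=R(\log q)+O_{\varepsilon,p,k}(q^{-1/4+\varepsilon}),
\]
where the polynomial $R$ depends only on $p$ and $k$ and has leading term
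\[
\Bigl(\frac{\phi(q)}q\Bigr)^7\frac{p^2}{p^2-1}\,\frac{(\log q)^6}{60\pi^2}.
\]
\end{cor}

Here is the idea. Reflecting one $L$-function inserts the root number into the
average. The trace formula then has no diagonal term and no contribution from
old forms. When all shifts have real part just above $3/4$, it can be applied to
the full Dirichlet series, and one contour shift gives four main terms and a
small remainder. The other four main terms are negligible there. The difference
between the moment and all eight terms satisfies the same functional equations
as the moment, so Cauchy's formula carries the estimate back to the critical line.

The closest earlier argument is that of Andersen and K\i ral \cite{AK}. Building
on a formula of Kuznetsov and Motohashi \cite{Mo2}, they insert the Fricke
eigenvalue, work with the cusps $0$ and $\infty$, and dualize both sums in a
Mellin integral. We take this transformation from them. They treat
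Rankin--Selberg $L$-functions of prime level, with test functions that exclude
$J_{k-1}$, and they remark that for the fourth moment the poles of the Estermann
function would supply main terms. Blomer and Khan \cite{BK} prove a reciprocity
formula for the fourth moment over the whole spectrum by a different
transformation. They also start from absolutely convergent series and find main
terms as residues, and the saving $q^{\theta-1/2}$ in our Section \ref{two}
is the one that appears in their work. Terms with one reflected shift also arise
as residues in \cite{CF}. Spreading information by a group of functional
equations is familiar from multiple Dirichlet series \cite{DGH}. What we add is
the application of this principle to the error term, a choice of contours on
which $J_{k-1}$ itself can be used, and the treatment of weight two.

Section \ref{background} collects the tools. Section \ref{prelim} reduces
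Theorem \ref{main} to an estimate for one holomorphic function. That estimate is
proved in Section \ref{asymp} for $k\geq4$ and in Section \ref{two} for $k=2$.
Section \ref{limit} contains the proof of Corollary \ref{central}.

\section{Background information}\label{background}

Throughout, $q=p^\nu$ with $\nu\geq3$, $\theta=7/64$, $e(x)=e^{2\pi ix}$, and
$\tau$ is the divisor function. Implied constants may depend on $p$ and $k$.
Note that $\zeta_q$ and $\phi(q)/q$ do not depend on $\nu$.

\subsection{Automorphic $L$-functions}

For the following facts see \cite{AL} and \cite[Chapter 14]{IK}. Let $S_k(q)$ be
the space of cusp forms $f(w)=\sum a_f(n)e(nw)$ of weight $k$ on $\Gamma_0(q)$,
with the Petersson product $\langle\cdot,\cdot\rangle$. The symbol $\sum^h$
means that $f$ is counted with the weight
$\Gamma(k-1)(4\pi)^{1-k}\langle f,f\rangle^{-1}$.

For $f\in H_k^*(q)$ the numbers $\lambda_f(n)=a_f(n)n^{(1-k)/2}$ are real and
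vanish when $p\mid n$. Put $L(s,f)=\sum\lambda_f(n)n^{-s}$. For
$\Re s_1,\Re s_2>1$ the Hecke relations give
\begin{equation}\label{hecke}
L(s_1,f)L(s_2,f)=\zeta_q(s_1+s_2)\sum_{p\nmid n_1n_2}
\frac{\lambda_f(n_1n_2)}{n_1^{s_1}n_2^{s_2}}.
\end{equation}
The function $L(s,f)$ is entire, has polynomial growth in vertical strips, and
satisfies
\begin{equation}\label{FE}
\Lambda_f(z):=\gamma(z)L(1/2+z,f)=\epsilon_f\Lambda_f(-z),\qquad\epsilon_f=\pm1.
\end{equation}
The sign is determined by $f|W=i^k\epsilon_ff$, where
$(f|W)(w)=(\sqrt q\,w)^{-k}f(-1/(qw))$ is the Fricke involution.

\subsection{Kloosterman sums}

Let $S(m,n;c)=\sum^*_{x\bmod c}e((m\bar x+nx)/c)$. Weil's bound is
\begin{equation}\label{weil}
|S(m,n;c)|\leq\tau(c)(m,n,c)^{1/2}c^{1/2}.
\end{equation}
If $p\mid m$ and $p\nmid n$, then
\begin{equation}\label{local}
S(m,n;pc)=\begin{cases}0&\text{if }p\mid c,\\
-S(\bar p^{\,2}m,n;c)&\text{if }p\nmid c.\end{cases}
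\end{equation}
In the first case the substitution $x\mapsto x+c$ multiplies the sum by
$e(n/p)$. The second case is twisted multiplicativity.

\subsection{Large sieve inequality}

This subsection is used only for $k=2$. We quote Matom\"aki's variant of an
inequality of Deshouillers and Iwaniec \cite[Theorem 9]{DI}, in the case of
level one. The value of $\theta$ is due to Kim and Sarnak \cite{KS}.

\begin{theorem}[{\cite[Lemma 9]{Ma}; see also \cite[Theorem 3.1]{BF}}]\label{LS}
Let $d$ be a positive integer, let $M,N,C\geq1/2$ and put $X=\sqrt{dMN}/C$. Let
$g$ be smooth and supported in $[M,2M]\times[N,2N]\times[C,2C]$, with
$|\partial_m^i\partial_n^j\partial_c^lg|\leq M^{-i}N^{-j}C^{-l}$ for
$0\leq i,j,l\leq2$. Then for all complex sequences $(a_m)$, $(b_n)$
\begin{multline*}
\sum_{m,n,c}a_mb_n\,g(m,n,c)S(dm,\pm n;c)\ll_\varepsilon
(dMNC)^\varepsilon d^\theta C\,\frac{(1+X^{-1})^{2\theta}}{1+X}\\
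\times(1+X+\sqrt M)(1+X+\sqrt N)\,\|a\|_2\|b\|_2 .
\end{multline*}
\end{theorem}

We need the moduli to be prime to $p$.

\begin{lemma}\label{sieve}
Let $d$ be a power of $p$, let $M,N,C\geq1/2$ and let $|a_m|,|b_n|\leq1$. Let
$g$ be smooth and supported in $[1,2]$, with $|g|,|g'|,|g''|\leq1$. Then
\begin{multline}\label{sieveeq}
\sum_{m\leq M}\sum_{n\leq N}a_mb_n\sum_{p\nmid c}g(c/C)S(dm,\pm n;c)\\
\ll_\varepsilon(dMNC)^\varepsilon d^{\theta-1/2}\sqrt{MN}\,
(C+\sqrt{dM})(C+\sqrt{dN}).
\end{multline}
\end{lemma}

\begin{proof}
Call the left side $B^*(d,C)$, and let $B(d,C)$ be the same sum over all $c$.
In Theorem \ref{LS} we have $(1+X^{-1})^{2\theta}/(1+X)\leq1/X$ and
$1+X+\sqrt M\ll\sqrt M(C+\sqrt{dN})/C$, and likewise with $M,N$ interchanged. A
smooth partition of unity in $m$ and $n$ therefore shows that $B(d,C)$ obeys
the bound \eqref{sieveeq}.

For $d\in\{1,p\}$, the bound for $B^*(d,C)$ follows on opening the Kloosterman
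sum and applying Cauchy's inequality and the classical large sieve
\cite[Chapter 7]{IK},
\[
\sum_{c\leq2C}\ \sideset{}{^*}\sum_{x\bmod c}
\Bigl|\sum_{m\leq M}a_me(mx/c)\Bigr|^2\ll(C^2+M)M.
\]
If $p^2\mid d$ and $b_n$ is supported on $p\nmid n$, then \eqref{local} gives
\[
B^*(d,C)=B(d,C)+B^*(d/p^2,C/p).
\]
Replacing $(d,C)$ by $(d/p^2,C/p)$ divides the right side of \eqref{sieveeq} by
at least $p$, so iteration proves the lemma for such $b_n$. In general, for the
terms with $p^i\,\|\,n$ we move $p^i$ into the first argument of the Kloosterman
sum. This replaces $(d,N)$ by $(p^id,N/p^i)$ and multiplies the bound by at most
$p^{i(\theta-1/2)}$, which is summable over $i$.
\end{proof}

\subsection{Petersson's trace formula with the root number}

Petersson's formula for the cusps $\infty$ and $0$ reads as follows; see
\cite[Chapter 9]{Iw}, and \cite[Section 2.3]{KY} for the Kloosterman sums at
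these cusps. For any orthogonal basis $\mathcal B$ of $S_k(q)$ and $m,n\geq1$,
\begin{equation}\label{pet}
\sumh_{f\in\mathcal B}\frac{\overline{a_f(m)}\,a_{f|W}(n)}{(mn)^{(k-1)/2}}
=i^k\sum_{p\nmid c}\frac{S(\bar qm,n;c)}{c\hat q}
J_{k-1}\Bigl(\frac{2\sqrt{mn}}{c\hat q}\Bigr).
\end{equation}

\begin{lemma}\label{trace}
If $p\nmid mn$ and $3/4<z_0<1$, then
\[
\sumh_{f\in H_k^*(q)}\epsilon_f\lambda_f(m)\lambda_f(n)
=\frac1{2\pi i}\int_{(z_0)}\frac{\gamma(-z)}{\gamma(z)}(mn)^{z-1/2}
\sum_{p\nmid c}\frac{S(\bar qm,n;c)}{c^{2z}}\,dz.
\]
\end{lemma}

\begin{proof}
We first show that old forms contribute nothing to \eqref{pet}. Put
\[
\Pi f(w)=\frac1p\sum_{j\bmod p}f(w+j/p)=\sum_{p\mid l}a_f(l)e(lw).
\]
If $p^2\mid Q$ and
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(Q)$, then
\[
\begin{pmatrix}1&j/p\\0&1\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}1&-jd^2/p\\0&1\end{pmatrix}\in\Gamma_0(Q).
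\]
As $\nu\geq3$, it follows that $\Pi$ preserves both $S_k(q)$ and $U=S_k(q/p)$.
It is an orthogonal projection, because the translations by $j/p$ and $-j/p$ are
adjoint. The old space is $O=U+U|W$, and $\Pi$ is the identity on
$U|W=\{g(pw):g\in U\}$. Hence $O$ is the orthogonal sum of $\Pi O$ and
$(1-\Pi)U$. For $f\in\Pi O$ we have $a_f(m)=0$. For $f\in(1-\Pi)U\subset U$ we
have $a_{f|W}(n)=0$.

So only primitive forms remain in \eqref{pet}. It now suffices to insert
$f|W=i^k\epsilon_ff$ and the Mellin--Barnes integral
\[
J_{k-1}(2x)=\frac1{2\pi i}\int_{(z_0)}
\frac{\Gamma(k/2-z)}{\Gamma(k/2+z)}x^{2z-1}\,dz.\qedhere
\]
\end{proof}

\subsection{The Estermann function}

For $(x,c)=1$ let
\[
D(s_1,s_2;x/c)=\sum_{n_1,n_2\geq1}\frac{e(xn_1n_2/c)}{n_1^{s_1}n_2^{s_2}}.
\]
This is a finite combination of products of Hurwitz zeta functions. Hence
$(s_1-1)(s_2-1)D$ is entire and has polynomial growth in vertical strips. The
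functional equation \cite[Lemma 3.7]{Mo1} is
\begin{multline}\label{ester}
D(s_1,s_2;x/c)=\frac1\pi\Bigl(\frac c{2\pi}\Bigr)^{1-s_1-s_2}
\Gamma(1-s_1)\Gamma(1-s_2)\\
\times\sum_\pm\pm\cos\frac{\pi(s_1\mp s_2)}2\,D(1-s_1,1-s_2;\pm\bar x/c).
\end{multline}

\section{The fourth moment: preliminary steps}\label{prelim}

Fix $0<\eta<10^{-3}$. We write $F\preceq G$ if $|F|\leq K(1+|\alpha|)^AG$, where
$\alpha$ is the vector of shifts on which $F$ depends, $A=A(k)$ and
$K=K(p,k,\eta)$. In exponents, the constant in $O(\eta)$ is absolute.

\subsection{The symmetrized error term}

For $\alpha\in\C^4$ put
\[
\cM(\alpha)=\sumh_{f\in H_k^*(q)}\epsilon_f\prod_{j=1}^4\Lambda_f(\alpha_j),
\qquad\cP(\alpha)=\sum_{\epsilon\ \mathrm{odd}}Z(\epsilon\alpha).
\]
To remove the poles of the $Z(\epsilon\alpha)$ and the exponential decay of the
gamma factors, let
\begin{gather*}
\Delta(\alpha)=\prod_{i<j}(\alpha_i^2-\alpha_j^2),\\
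\cN(\alpha)=\prod_{j=1}^4\cos\frac{\pi\alpha_j}2
\prod_{\epsilon\ \mathrm{odd}}(1+\epsilon\cdot\alpha)\,
\zeta_q(2+\epsilon\cdot\alpha),
\end{gather*}
and define
\begin{gather*}
\cE=\Delta\,\cN\,(\cM-\cP),\\
H(\alpha)=\Delta(\alpha)\cN(\alpha)\,\zeta_q(1+\alpha_1+\alpha_2)
\zeta_q(1+\alpha_3+\alpha_4)\prod_{j=1}^4\gamma(\alpha_j).
\end{gather*}
In the tube $|\Re\alpha_j|\leq0.9$, the function $H$ and the functions
$\Delta(\alpha)\cN(\alpha)Z(\epsilon\alpha)$ with $\epsilon$ odd are
holomorphic. By Stirling's formula and the polynomial growth of $\zeta$,
\begin{equation}\label{size}
H(\alpha)\preceq q^{\Re(\alpha_1+\dots+\alpha_4)/2},\qquad
\Delta(\alpha)\cN(\alpha)Z(\epsilon\alpha)\preceq q^{\Re(\epsilon\cdot\alpha)/2}.
\end{equation}
In the same tube $\cE$ is holomorphic, and it has polynomial growth for each
fixed $q$.

The twelve reflections $(\alpha_i,\alpha_j)\mapsto\pm(\alpha_j,\alpha_i)$
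preserve $\cP$ and $\cN$, and by \eqref{FE} they preserve $\cM$. They change the
sign of $\Delta$. Therefore \emph{each of them changes the sign of $\cE$}.

The following estimate is proved in Sections \ref{asymp} and \ref{two}.

\begin{prop}\label{key}
If $\nu\geq4$ and $|\Re\beta_j|\leq\eta$ for all $j$, then
$\cE(\beta)\preceq q^{-1/4+O(\eta)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
By antisymmetry, $\cE$ vanishes on the hyperplanes $\alpha_i=\pm\alpha_j$. Hence
$\cF=\cE/\Delta=\cN(\cM-\cP)$ is holomorphic. Put
$\beta=(\xi_1,\xi_2,\xi_3,-\xi_4)$. By \eqref{FE}, the error term in the theorem
is exactly
\[
\frac{\cF(\beta)}{\cN(\beta)\prod_j\gamma(\xi_j)}.
\]

The denominator is $\gg1$ in absolute value. Indeed,
$\hat q^{\,2t_1+2t_2}\asymp1$. Since $|t_j|<1/\log8<0.49$, Stirling's formula
gives $|\Gamma(k/2+\xi_j)\cos(\pi\xi_j/2)|\gg1$. For odd $\epsilon$ the number
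$x=\epsilon\cdot\beta$ is $\pm2t_1\pm2t_2$ or $\pm2ir_1\pm2ir_2$, and
$|(1+x)\zeta_q(2+x)|\gg1$ both on $[-1.96,1.96]$ and on the imaginary axis.

To bound the numerator, put $\beta(w)=\beta+w(1,2,3,4)$ and $\rho=\eta/8$. Then
$\Delta(\beta(w))=\kappa\prod_{l=1}^{12}(w-w_l)$ with $|\kappa|\geq1$. On the
circle $|w|=\rho$ we have $|w-w_l|=|\rho-\overline{w_l}w/\rho|$. The maximum
principle, applied to $\cF(\beta(w))\prod_l(\rho-\overline{w_l}w/\rho)$, gives
\[
|\cF(\beta)|\leq\rho^{-12}\max_{|w|=\rho}|\cE(\beta(w))|.
\]
If $\nu\geq4$ and $\log q\geq2/\eta$, this is $\preceq q^{-1/4+O(\eta)}$ by
Proposition \ref{key}. For the finitely many remaining $q$ the same bound
follows from the polynomial growth of $\cE$. Finally, choose $\eta$ small in
terms of $\varepsilon$.
\end{proof}

\subsection{Moving to the region of absolute convergence}

From now on $\nu\geq4$. We set
\[
\sigma=\tfrac34+5\eta,\qquad z_0=\tfrac34+\eta,\qquad z_1=\tfrac74+7\eta,
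\]
and use the coordinates
\begin{equation}\label{coord}
\alpha=(u+a,\ u-a,\ v+b,\ v-b).
\end{equation}

\begin{lemma}\label{cauchy}
Let $\beta=(u_0+a,u_0-a,v_0+b,v_0-b)$ satisfy $|\Re\beta_j|\leq\eta$. Then
\[
\cE(\beta)=\frac1{(2\pi i)^2}\int_{(\sigma)}\int_{(\sigma)}
\cE(\alpha)\,h(u,u_0)h(v,v_0)\,du\,dv,
\]
where $\alpha$ is given by \eqref{coord} and
\[
h(u,u_0)=\frac{e^{(u-u_0)^2}}{u-u_0}-\frac{e^{(u+u_0)^2}}{u+u_0}.
\]
\end{lemma}

\begin{proof}
The real parts of $u_0,v_0,a,b$ lie in $[-\eta,\eta]$. The map $u\mapsto-u$ is
one of our reflections, so $\cE(\alpha)$ is odd in $u$. Its value at $u=u_0$ is
the difference of the integrals of
$\cE(\alpha)e^{(u-u_0)^2}/(2\pi i(u-u_0))$ over $\Re u=\sigma$ and
$\Re u=-\sigma$. Replace $u$ by $-u$ in the second integral, and then repeat the
argument for $v$.
\end{proof}

It therefore remains to study $\cE(\alpha)$ when
\begin{equation}\label{range}
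|\Re\alpha_j-\sigma|\leq\eta\qquad(1\leq j\leq4).
\end{equation}

\section{Asymptotic evaluation of the moment}\label{asymp}

In this section we assume \eqref{range} and write $s_j=1+\alpha_j-z$.

\subsection{Applying the trace formula and the functional equation}

For $p\nmid c$ let
\[
K_c(s)=\sum_{p\nmid n_1n_2n_3n_4}
\frac{S(\bar qn_1n_2,n_3n_4;c)}{n_1^{s_1}n_2^{s_2}n_3^{s_3}n_4^{s_4}}.
\]
Open the Kloosterman sum and remove the conditions $p\nmid n_j$ by
inclusion--exclusion. With $d_J=p^{\nu-|J|}$ this gives
\[
K_c(s)=\sum_{J\subset\{1,2,3,4\}}\prod_{j\in J}(-p^{-s_j})
\sideset{}{^*}\sum_{x\bmod c}D(s_1,s_2;\overline{d_Jx}/c)\,D(s_3,s_4;x/c),
\]
which continues $K_c$ meromorphically, with simple poles along $s_j=1$. If all
$\Re s_j<0$, we apply \eqref{ester} to both factors and sum over $x$ again.
Writing $\tau_a(m)=\sum_{m_1m_2=m}(m_1/m_2)^a$, we obtain in the coordinates
\eqref{coord}
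\begin{equation}\label{dual}
\frac{K_c(s)}{c^{2z}}=\sum_{l=0}^4\sum_\pm G_l^\pm(s)\sum_{m,n\geq1}
\frac{\tau_a(m)\tau_b(n)S(p^{\nu-l}m,\pm n;c)}{m^{z-u}\,n^{z-v}\,c^{2+2u+2v-2z}}.
\end{equation}
The functions $G_l^\pm$ collect the gamma factors, the cosines and the powers of
$2\pi$ and $p$. They do not depend on $c$ or $\nu$. For $|\Re s_j|\leq0.9$ they
are holomorphic, and Stirling's formula gives
\begin{equation}\label{G}
G_l^\pm(s)\ll\prod_{j=1}^4(1+|s_j|)^{1/2-\Re s_j}.
\end{equation}

For an entire function $\psi$ bounded in vertical strips, and $\ell=0,1$, put
\[
I_\ell(\psi)=\frac{H(\alpha)}{2\pi i}\int_{(z_\ell)}\psi(z)
\frac{\gamma(-z)}{\gamma(z)}\sum_{p\nmid c}\frac{K_c(s)}{c^{2z}}\,dz.
\]
Only $\psi=1$ is needed when $k\geq4$.

\begin{lemma}\label{bounds}
These sums and integrals converge absolutely, and
\[
I_0(\psi)\preceq q^{3/4+O(\eta)}\sup_{\Re z=z_0}|\psi(z)|,\qquad
I_1(\psi)\preceq q^{-1/4+O(\eta)}\sup_{\Re z=z_1}|\psi(z)|.
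\]
\end{lemma}

\begin{proof}
On $\Re z=z_0$ we have $\Re s_j\geq1+3\eta$ and $2z_0=3/2+2\eta$, and we use the
definition of $K_c$. On $\Re z=z_1$ we have $-3\eta\leq\Re s_j\leq-\eta$ and
$\Re(2+2u+2v-2z)\geq3/2+2\eta$, and we use \eqref{dual}. In both cases
\eqref{weil} bounds the series by
\[
\sum_{m,n,c}\frac{\tau(m)\tau(n)\tau(c)(m,n,c)^{1/2}}{(mnc)^{1+\eta}}\ll_\eta1.
\]
On both lines $\gamma(-z)/\gamma(z)\ll q^{-\Re z}|z|^{-2\Re z}$. On the second,
\eqref{G} contributes a further factor $\preceq|z|^{2+12\eta}$. Thus both
integrands are $\preceq q^{-\Re z}|z|^{-3/2}|\psi(z)|$. Finally,
$H(\alpha)\preceq q^{3/2+O(\eta)}$ by \eqref{size}.
\end{proof}

By \eqref{hecke} and Lemma \ref{trace} we have $\Delta\,\cN\cM=I_0(1)$. Let
$Z_j=\Delta(\alpha)\cN(\alpha)Z(\epsilon\alpha)$, where $\epsilon$ has its only
minus sign in the $j$th place. By \eqref{size},
\begin{equation}\label{Zj}
Z_j\preceq q^{3/4+O(\eta)},
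\end{equation}
whereas the four terms with three minus signs are $\preceq q^{-3/4}$. Hence
\begin{equation}\label{E}
\cE(\alpha)-\Bigl(I_0(1)-\sum_{j=1}^4Z_j\Bigr)\preceq q^{-3/4}.
\end{equation}

\subsection{Shifting the contour}

\begin{lemma}\label{shift}
If $\psi(z)\Gamma(k/2-z)$ is holomorphic for $\Re z<2$, then
\[
I_0(\psi)=\sum_{j=1}^4\psi(\alpha_j)Z_j+I_1(\psi).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that the $\alpha_j$ are distinct. We move the
contour for each $c$ separately. The integrand has polynomial growth in the
strip and is $O(|z|^{-3/2})$ on its edges, so the Phragm\'en--Lindel\"of
principle justifies the shift. We cross simple poles at $z=\alpha_j$, that is,
at $s_j=1$. By symmetry it is enough to treat $j=1$.

Regard the $s_j$ for the moment as independent variables, with
$\Re s_2,\Re s_3,\Re s_4>1$. For $(x,c)=1$ the series
$\sum_{p\nmid n_1}e(xn_1n_2/c)n_1^{-s_1}$ has residue $\phi(q)/q$ at $s_1=1$ if
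$c\mid n_2$, and has no pole otherwise. Therefore
\[
\res_{s_1=1}K_c(s)=\frac{\phi(q)}q\,\frac{\zeta_q(s_2)}{c^{s_2}}
\sum_{p\nmid n_3n_4}\frac{S(0,n_3n_4;c)}{n_3^{s_3}n_4^{s_4}}.
\]
Insert $S(0,n;c)=\sum_{c_1d=c,\ d\mid n}\mu(c_1)d$. Sort the pairs with
$d\mid n_3n_4$ according to $c_3=(d,n_3)$, so that $d/c_3$ divides $n_4$, and
detect the condition $(n_3/c_3,d/c_3)=1$ by a factor $\mu(c_2)$. The last sum
becomes
\[
\zeta_q(s_3)\zeta_q(s_4)\sum_{c_1c_2c_3c_4=c}\mu(c_1)\mu(c_2)\,
c_2^{1-s_3-s_4}c_3^{1-s_3}c_4^{1-s_4}.
\]
In this form the formula holds for all $s_2,s_3,s_4\neq1$ by analytic
continuation.

Now take $z=\alpha_1$, so that $s_j=1+\alpha_j-\alpha_1$ and
$c^{-2z-s_2}=c^{-1-\alpha_1-\alpha_2}$. The sum over $c$ factors into four
absolutely convergent series, and
\begin{multline*}
\sum_{p\nmid c}c^{-2\alpha_1}\res_{s_1=1}K_c(s)
=\frac{\phi(q)}q\prod_{j=2}^4\zeta_q(1-\alpha_1+\alpha_j)\\
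\times\frac{\zeta_q(1+\alpha_2+\alpha_3)\,\zeta_q(1+\alpha_2+\alpha_4)}
{\zeta_q(1+\alpha_1+\alpha_2)\,\zeta_q(2-\alpha_1+\alpha_2+\alpha_3+\alpha_4)}.
\end{multline*}
The minus sign from moving to the right cancels that from $ds_1/dz=-1$. So the
pole contributes this expression times
$\psi(\alpha_1)H(\alpha)\gamma(-\alpha_1)/\gamma(\alpha_1)$. By \eqref{Z}, the
product is $\psi(\alpha_1)Z_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $k\geq4$]
Lemma \ref{shift} applies with $\psi=1$. Together with \eqref{E} and Lemma
\ref{bounds}, it gives $\cE(\alpha)\preceq q^{-1/4+O(\eta)}$ in the range
\eqref{range}. Insert this in Lemma \ref{cauchy}.
\end{proof}

\section{The case of weight two}\label{two}

\subsection{Removing the pole at $z=1$}

For $k=2$ the factor $\Gamma(1-z)$ has a pole between the two contours. We write
$1=\psi_0+\psi_1+\psi_2$, where
\begin{gather*}
\psi_0(z)=e^{(z-1)^2}q^{4(z-1)},\qquad\psi_1(z)=1-e^{(z-1)^2},\\
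\psi_2(z)=e^{(z-1)^2}\bigl(1-q^{4(z-1)}\bigr).
\end{gather*}
Since $\psi_1+\psi_2$ vanishes at $z=1$, Lemma \ref{shift} gives, in the range
\eqref{range},
\[
I_0(1)-\sum_jZ_j=I_0(\psi_0)-\sum_j\psi_0(\alpha_j)Z_j+I_1(\psi_1)+I_1(\psi_2).
\]
We have $\psi_0(z)\ll q^{-1+O(\eta)}$ for $\Re z=3/4+O(\eta)$, and $\psi_1\ll1$
on $\Re z=z_1$. By Lemma \ref{bounds} and \eqref{Zj}, the first three terms on
the right are $\preceq q^{-1/4+O(\eta)}$. In view of \eqref{E}, it remains to
bound the contribution of $I_1(\psi_2)$ to the integral in Lemma \ref{cauchy}.

By \eqref{dual}, this contribution is a sum of ten absolutely convergent
expressions
\[
T=\int_{(\sigma)}\int_{(\sigma)}\int_{(z_1)}\Omega(u,v,z)
\sum_{\substack{m,n,c\\ p\nmid c}}
\frac{\tau_a(m)\tau_b(n)S(dm,\pm n;c)}{m^{z-u}\,n^{z-v}\,c^{2+2u+2v-2z}}
\,dz\,du\,dv.
\]
Here $d=p^{\nu-l}\asymp q$, $|\Re a|,|\Re b|\leq\eta$, and
\[
\Omega(u,v,z)=\frac{h(u,u_0)h(v,v_0)}{(2\pi i)^3}\,H(\alpha)\,G_l^\pm(s)\,
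\psi_2(z)\frac{\gamma(-z)}{\gamma(z)}.
\]

\subsection{Applying the large sieve}

\begin{lemma}\label{T}
We have $T\preceq q^{\theta-1/2+O(\eta)}$.
\end{lemma}

\begin{proof}
The function $\Omega$ is holomorphic in the region
\begin{equation}\label{region}
2\eta\leq\Re u,\Re v\leq0.85,\qquad1\leq\Re z\leq1.9.
\end{equation}
There $(1-q^{4(z-1)})/(z-1)\ll q^{4(\Re z-1)}\log q$. By \eqref{size}, \eqref{G}
and the Gaussian factors, on any three vertical lines in \eqref{region} we have
\begin{equation}\label{Omega}
\iiint|\Omega|\,(1+|u|+|v|+|z|)^2\,|dz\,du\,dv|
\preceq q^{\Re(u+v-z)+4(\Re z-1)}\log q.
\end{equation}

Choose a smooth $V$ supported in $[1,2]$ such that $\sum_MV(x/M)=1$ for
$x\geq1$, where $M$ runs over $2^{j/2}$, $j\geq-1$. Let $T(M,N,C)$ be $T$ with
the factor $V(m/M)V(n/N)V(c/C)$ inserted. The sum over $m,n,c$ is now finite, so
the contours may be moved freely within \eqref{region}.

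First take $\Re u=\Re v=0.85$ and $\Re z=1.9$. Then \eqref{weil} and
\eqref{Omega} give
\[
T(M,N,C)\preceq q^4(MNC)^{-1/25}.
\]
Hence the pieces with $MNC>q^{200}$ contribute $\preceq q^{-1}$ in total.

For the remaining $O(\log^3q)$ pieces take $\Re z=1$. The coefficients in $m$
and $n$ are $\ll M^{\Re u-1+2\eta}$ and $\ll N^{\Re v-1+2\eta}$. The weight in
$c$ is $C^{-2\Re(u+v)}g(c/C)$, where $g,g',g''\ll(1+|u|+|v|+|z|)^2$. Put
$Y_1=qM/C^2$ and $Y_2=qN/C^2$. Lemma \ref{sieve} and \eqref{Omega} give
\begin{align*}
T(M,N,C)&\preceq q^{O(\eta)}\,\frac{Y_1^{\Re u}\,Y_2^{\Re v}}{qMN}\,
q^{\theta-1/2}\sqrt{MN}\,(C+\sqrt{qM})(C+\sqrt{qN})\\
&=q^{\theta-1/2+O(\eta)}\;Y_1^{\Re u}\bigl(1+Y_1^{-1/2}\bigr)\;
Y_2^{\Re v}\bigl(1+Y_2^{-1/2}\bigr).
\end{align*}
Choose $\Re u=1/2$ if $Y_1\leq1$ and $\Re u=2\eta$ otherwise, and choose $\Re v$
in the same way from $Y_2$. Since $Y_1,Y_2\ll q^{201}$, each piece is
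$\preceq q^{\theta-1/2+O(\eta)}$.
\end{proof}

As $\theta<1/4$, Lemma \ref{T} proves Proposition \ref{key} for $k=2$. The proof
of Theorem \ref{main} is complete.

\section{The central point}\label{limit}

\begin{proof}[Proof of Corollary \ref{central}]
We saw in Section \ref{prelim} that $\sum_{\epsilon\ \mathrm{even}}Z(\epsilon\alpha)$
is holomorphic at $\alpha=0$. Evaluate it along $\alpha=wy$, where
$y=(3,2,1,0)$ and $w\to0$. Each term is $\hat q^{\,w(\epsilon\cdot y)}$ times a
function of $w$ that does not depend on $\nu$ and has a pole of order six at
$0$. Taking constant terms and dividing by $\Gamma(k/2)^4$, we obtain a
polynomial in $\log\hat q$ of degree at most six. Its coefficient of degree six
is
\[
\frac{(\phi(q)/q)^7}{6!\,\zeta_q(2)}\sum_{\epsilon\ \mathrm{even}}
\frac{(\epsilon\cdot y)^6}{\prod_{i<j}(\epsilon_iy_i+\epsilon_jy_j)}.
\]
The sum equals $2(6^6/360-4^6/60+2^6/24)=128$. Since
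$\log\hat q=\frac12\log q-\log2\pi$ and $\zeta_q(2)=(1-p^{-2})\pi^2/6$, the
corollary follows from Theorem \ref{main}.
\end{proof}

\end{document}
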